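\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\aA}{{\mathcal A}}
\newcommand{\BB}{{\mathcal B}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\ul}{{\rm ul}}
\newcommand{\loc}{{\rm loc}}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem*{mtheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Approximate controllability of the Burgers equation on the line via polygonal paths}
\author{Claude}
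\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short self-contained proof of Shirikyan's theorem that the viscous Burgers equation on~$\R$, with bounded initial data, is approximately controllable by finitely many Fourier modes. The control is found without solving any differential equation: two algebraic identities produce a polygonal path that almost satisfies the equation, and a single estimate, derived from the maximum principle, shows that the true solution follows this path. The same argument lowers the dimension of the control space from eleven to four, and even to two.
\end{abstract}

\section{Introduction}
\label{s1}
We consider the controlled Burgers equation
\begin{equation} \label{1.1}
\p_t u-\mu\p_x^2u+u\p_xu=h(t,x)+\eta(t,x), \quad x\in\R,
\end{equation}
with the initial condition
\begin{equation} \label{1.2}
u(0,x)=u_0(x).
\end{equation}
The viscosity $\mu>0$ and the force~$h$, which is regular in~$x$, are fixed throughout, and $u_0$ is only assumed to be bounded. The control~$\eta$ depends smoothly on time and takes values in a finite-dimensional space. For a set $\Lambda\subset\R$, let $E_\Lambda$ be the real span of $\cos(\lambda x)$ and $\sin(\lambda x)$, $\lambda\in\Lambda$. In its simplest form, the result reads as follows.

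\begin{mtheorem}
Let $\lambda_1,\lambda_2>0$ be incommensurable and let $E=E_{\{\lambda_1,\lambda_2\}}$. For any $T>0$, any $u_0\in L^\infty(\R)$, and any bounded continuous function~$\hat u$ there is $K>0$ with the following property: given $\e,r>0$, one can find $\eta\in C^\infty([0,T],E)$ such that the solution of~\eqref{1.1}, \eqref{1.2} satisfies
$$
\|u(T)\|_{L^\infty(\R)}\le K,\qquad \|u(T)-\hat u\|_{L^\infty([-r,r])}<\e.
$$
\end{mtheorem}

The full statement, which includes Sobolev norms of all orders, is Theorem~\ref{t2.2}. It was proved by Shirikyan~\cite{Shi14} for the larger space~$E_\Lambda$ with $\Lambda=\{0,\lambda_1,\lambda_2,2\lambda_1,2\lambda_2,\lambda_1+\lambda_2\}$. His proof follows the method of Agrachev and Sarychev~\cite{AS05,AS06}, of which an account is given in~\cite{Shi18}. It uses an equation with two controls, convexification by rapid oscillations, continuity of the resolving operator in local norms, and a separate argument for higher regularity.

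A shorter way to results of this kind is to apply large controls for short times. The idea goes back to Jurdjevic and Kupka~\cite{JK85} and was developed for PDEs in bounded domains and on compact manifolds by Glatt-Holtz, Herzog, and Mattingly~\cite{GHM18} and by Nersesyan~\cite{Ner21}; see~\cite{BDP26} for a recent version and~\cite{Ner21b} for an alternative based on a linear test. The scaling proof in~\cite{Ner21} is the closest to ours. It first establishes continuous dependence on the data for an extended equation, and then a singular limit for the solutions of that equation. An induction composes these limits, continuous dependence being needed at every stage to propagate the errors. A last argument holds the solution near the target until the prescribed time.

We keep the scaling of those papers, and the translation, free motion, and reverse translation by which they generate a new direction. The simplification is that \emph{solutions are removed from the induction}. We work with polygonal paths in the phase space and assign to each of them a cost, an explicit integral that measures in particular its failure to satisfy the equation. Paths have exact endpoints and their costs add up, so there are no errors to propagate. The singular limit becomes the expansion of a square (Lemma~\ref{l4.1}), and saturation becomes the remark that the available frequencies form a group. A solution is compared with a path only once, on a short interval ending at time~$T$. The comparison is global in~$x$ and covers derivatives of any order. Thus, neither an extended equation, nor weighted estimates, nor a holding argument is needed.

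The remaining ingredients are also known in other settings. Estimating a solution through the residual of an approximate one is a classical device; see~\cite{CCRT07} and, in control theory, \cite{CMSZ19}. Identity~\eqref{4.2} is a variant of the use of $\cos^2+\sin^2=1$ in the saturation arguments of~\cite{Ner21,DN25}. Approximation by trigonometric polynomials of long period comes from~\cite{Shi14}. No result of these papers is used below: we rely only on elementary properties of the heat kernel, the Sobolev embedding, and Fej\'er's theorem.

\smallskip
Section~\ref{s2} states the theorem and reduces it to three assertions. Section~\ref{s3} contains the facts about the Cauchy problem that we need, with proofs. The three assertions and the theorem are proved in Section~\ref{s4}.

\subsection*{Notation}
We write $J_T=[0,T]$, $I_r=[-r,r]$, and
$$
\BB(w)=w\p_xw,\qquad \aA(w)=\p_tw-\mu\p_x^2w+\BB(w).
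$$

\noindent
$C_b^k$ is the space of $C^k$ functions $g:\R\to\R$ with $|g|_k:=\max_{j\le k}\sup_\R|\p_x^jg|<\infty$, and $C_b^\infty=\bigcap_kC_b^k$.

\smallskip
\noindent
$H_\ul^s$, for an integer $s\ge0$, is the space of functions $g\in H^s_\loc(\R)$ for which
$\|g\|_{H_\ul^s}:=\sup_{y\in\R}\|g\|_{H^s([y,y+1])}<\infty$.
We have the continuous embeddings $H_\ul^{s+1}\subset C_b^s\subset H_\ul^s$.

\section{Main result and scheme of its proof}
\label{s2}
We assume that $h\in L^1(J_T,H_\ul^s)$ for all $s\ge0$ or, equivalently, that $h\in L^1(J_T,C_b^k)$ for all $k\ge0$. By Proposition~\ref{p3.2}, problem~\eqref{1.1}, \eqref{1.2} then has a unique bounded solution for any $u_0\in L^\infty$ and any smooth control with values in a finite-dimensional subspace $E\subset C_b^\infty$.

\begin{definition} \label{d2.1}
Equation~\eqref{1.1} is \emph{approximately controllable at time~$T$ by an $E$-valued control} if, for any integer $s\ge0$, any $u_0\in L^\infty$ and $\hat u\in H_\ul^s\cap L^\infty$, and any $\e,r>0$, there is $\eta\in C^\infty(J_T,E)$ such that
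$$
\|u(T)\|_{H_\ul^s}+\|u(T)\|_{L^\infty}\le K_s,\qquad \|u(T)-\hat u\|_{H^s(I_r)}<\e,
$$
where $K_s$ depends only on $s$, $T$, and the norms of~$u_0$ and~$\hat u$ in the above spaces (the data $\mu$ and~$h$ being fixed).
\end{definition}

In~\cite{Shi14} the target is taken in~$H_\ul^s$, which is the same thing for $s\ge1$. For $s=0$ the target must be bounded, because it inherits any $L^\infty$ bound for~$u(T)$ that is independent of~$\e$ and~$r$. The following statement covers unbounded targets as well.

\begin{theorem} \label{t2.2}
Let $\lambda_1,\lambda_2>0$ be incommensurable and let $E=E_{\{\lambda_1,\lambda_2\}}$. Then Eq.~\eqref{1.1} is approximately controllable at any time $T>0$ by an $E$-valued control. More precisely, for any integer $s\ge0$ and any $R>0$ there is $C>0$ with the following property. If $\|u_0\|_{L^\infty}\le R$, $\hat u\in H^s_\loc(\R)$, and $\e,r>0$, then there is $\eta\in C^\infty(J_T,E)$ such that
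\begin{gather}
\|u(T)-\hat u\|_{H^s(I_r)}<\e, \label{2.1}\\
\|u(T)\|_X\le C\bigl(1+\|\hat u\|_X\bigr)\quad\text{for $X=H_\ul^s$ and $X=L^\infty$}, \label{2.2}
\end{gather}
where the right-hand side of~\eqref{2.2} may be infinite. If $\hat u$ is continuous, one can require in addition that $\|u(T)-\hat u\|_{L^\infty(I_r)}<\e$.
\end{theorem}

This contains both the Main Theorem and the results of~\cite{Shi14}, whose control space includes~$E$. We now describe the proof. Fix an integer $k\ge0$ and set
$$
\Gamma=\lambda_1\Z+\lambda_2\Z,\qquad \PP=E_{\Gamma\setminus\{0\}}.
$$

\underline{\sl Step~1: Polygonal paths}.
A \emph{path} from $a\in C_b^\infty$ to $b\in C_b^\infty$ is a continuous function $w:[0,\tau]\to C_b^\infty$, $\tau>0$, made of finitely many affine pieces and such that $w(0)=a$ and $w(\tau)=b$. The \emph{cost} of a path~$w$ and a function $\eta\in L^1([0,\tau],E)$ is
\begin{equation} \label{2.3}
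\int_0^\tau\Bigl(1+|w(t)|_{k+1}+|\aA(w)(t)-\eta(t)|_k\Bigr)\,dt.
\end{equation}
Let $d(a,b)$ be the infimum of the costs over all~$\tau$, all paths from~$a$ to~$b$, and all~$\eta$. Concatenating paths, we see that
\begin{equation} \label{2.4}
d(a,c)\le d(a,b)+d(b,c).
\end{equation}

\underline{\sl Step~2: Saturation}.
A translation by an element of~$\PP$ can be made at an arbitrarily small cost. This is a statement of elementary calculus.

\begin{proposition} \label{p2.3}
For any $a\in C_b^\infty$ and $p\in\PP$, we have $d(a,a+p)=0$.
\end{proposition}

\underline{\sl Step~3: Realisation}.
Let $v$ be the solution of~\eqref{1.1}, \eqref{1.2} with $\eta=0$. A cheap path issued from~$v(T)$ is followed by a true solution if we switch on the corresponding control just before time~$T$.

\begin{proposition} \label{p2.4}
Let $b\in C_b^\infty$ and $d(v(T),b)=0$. Then there are controls $\eta\in C^\infty(J_T,E)$ for which $|u(T)-b|_k$ is arbitrarily small.
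\end{proposition}

\underline{\sl Step~4: Approximation of the target}.
By Steps~2 and~3, every point of $v(T)+\PP$ can be approached at time~$T$, uniformly on~$\R$. It remains to apply the following lemma to $g=\hat u-v(T)$.

\begin{lemma} \label{l2.5}
For any $g\in H_\loc^s(\R)$ and $r>0$ there are $p_n\in\PP$ such that $p_n\to g$ in~$H^s(I_r)$ and $\|p_n\|_X\le C_s\|g\|_X$ for $X=H_\ul^s$ and $X=L^\infty$, where $C_s$ depends only on~$s$. If $g$ is continuous, the convergence is also uniform on~$I_r$.
\end{lemma}

\section{Cauchy problem}
\label{s3}
In this section we consider the problem
\begin{equation} \label{3.1}
\aA(u)=f,\qquad u(0)=u_0,
\end{equation}
where $u_0\in L^\infty$ and $f\in L^1(J_T,C_b^k)$ for all $k\ge0$. The material of Section~\ref{s3.1} is standard and is included for completeness.

\subsection{Existence, uniqueness, and regularity}
\label{s3.1}
We start with the maximum principle.

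\begin{lemma} \label{l3.1}
Let $J=[t_0,t_1]$, $U\in C(J,C_b^0)$, $g\in L^1(J,C_b^0)$, and let $z\in C(J,C_b^2)$ satisfy the equation $\p_tz-\mu\p_x^2z+U\p_xz=g$ in the time-integrated sense. Then
$$
|z(t)|_0\le |z(t_0)|_0+\int_{t_0}^t|g|_0\,d\sigma,\quad t\in J.
$$
\end{lemma}

\begin{proof}
For $\delta>0$ and $L=\mu+\sup|U|+1$, the function
$$
y=z-|z(t_0)|_0-\int_{t_0}^t|g|_0\,d\sigma-\delta\bigl(\sqrt{1+x^2}+L(t-t_0)\bigr)
$$
is negative for $t=t_0$ and for large~$|x|$, and $\p_ty\le\mu\p_x^2y-U\p_xy-\delta$ for almost every~$t$. Suppose that $y$ vanishes for the first time at $(t_*,x_*)$. Then $x_*$ is a maximum point of~$y(t_*,\cdot)$, so the right-hand side of the last inequality, which is continuous, is negative near $(t_*,x_*)$. Hence $y(t,x_*)>0$ for $t$ slightly less than~$t_*$, a contradiction. Thus $y<0$. Now let $\delta\to0$ and repeat the argument for~$-z$.
\end{proof}

Let $S_t=\exp(\mu t\p_x^2)$. By a \emph{solution} of~\eqref{3.1} we mean a bounded measurable function satisfying the Duhamel formula
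\begin{equation} \label{3.2}
u(t)=S_tu_0+\int_0^t\Bigl(S_{t-\sigma}f(\sigma)-\tfrac12\p_xS_{t-\sigma}u^2(\sigma)\Bigr)\,d\sigma,\quad 0<t\le T.
\end{equation}
Since bounded solutions of the heat equation are unique, any bounded distributional solution of~\eqref{3.1} satisfies~\eqref{3.2}. In particular, our solutions are those of~\cite{Shi14}.

\begin{proposition} \label{p3.2}
Problem~\eqref{3.1} has a unique solution. For every $k\ge0$, it belongs to $C((0,T],C_b^k)$ and satisfies the equation in the time-integrated sense for $t>0$. Moreover, $|u(T)|_k$ is bounded by a constant depending only on $k$, $T$, $\mu$, $f$, and an upper bound for~$\|u_0\|_{L^\infty}$.
\end{proposition}

\begin{proof}
\emph{Local solution.} Let $M=\|u_0\|_{L^\infty}+\int_0^T|f|_0\,dt$. Since $|\p_xS_tg|_0\le Ct^{-1/2}\|g\|_{L^\infty}$, the right-hand side of~\eqref{3.2} defines a contraction of the ball of radius $M+1$ in $L^\infty([0,\tau]\times\R)$, for some $\tau>0$ depending only on~$M$ and~$\mu$. The same estimate, applied on successive short intervals, gives uniqueness.

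\emph{Regularity.} For $\nu=0,\frac12,1,\dots$, let $\CC^\nu$ be the space $W^{\nu,\infty}(\R)$ if $\nu$ is an integer and the H\"older space of order~$\nu$ otherwise, with norm~$\|\cdot\|_\nu$. These spaces are algebras on which $S_t$ has norm at most one, and
$$
\|S_tg\|_{\nu+1/2}\le Ct^{-1/4}\|g\|_\nu,\qquad
\|\p_xS_tg\|_{\nu+1/2}\le Ct^{-3/4}\|g\|_\nu,\quad 0<t\le T.
$$
Indeed, the first bound reduces to the case $\nu=0$, where it follows by interpolation, and the case $\nu=\frac12$, where one uses that the derivative of the heat kernel has zero mean. For the second, write $\p_xS_t=(\p_xS_{t/2})S_{t/2}$.

Let $u$ be a solution on $[0,T']$ and let $N_\nu(t_0)=\sup_{t_0\le t\le T'}\|u(t)\|_\nu$. Formula~\eqref{3.2}, restarted at~$t_0$, gives
$$
N_{\nu+1/2}(t_1)\le C(t_1-t_0)^{-1/4}N_\nu(t_0)+CN_\nu(t_0)^2+\int_0^T\|f\|_{\nu+1/2}\,dt
$$
for $0<t_0<t_1\le T'$. By induction, all the numbers $N_\nu(t_1)$ are finite and are bounded in terms of $\nu$, $t_1$, $T$, $\mu$, $f$, and $\sup|u|$. It now follows from~\eqref{3.2} that $u(t)-u(t_0)=\int_{t_0}^t(\mu\p_x^2u-\BB(u)+f)\,d\sigma$, so that $u\in C((0,T'],C_b^k)$ for all~$k$.

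\emph{Continuation.} By~\eqref{3.2}, $|u(t_0)|_0\le\|u_0\|_{L^\infty}+o(1)$ as $t_0\to0$. Hence Lemma~\ref{l3.1} with $z=U=u$ gives $|u(t)|_0+\int_t^T|f|_0\,d\sigma\le M$. The local construction can therefore be repeated with the same~$\tau$ up to time~$T$, and $\sup|u|\le M$. This also yields the bound for~$|u(T)|_k$.
\end{proof}

\subsection{Comparison with a path}
\label{s3.2}
The next proposition is the only stability estimate in the paper. Its hypotheses involve~$w$ only through its initial point and two integrals, so that $w$ may be very large and may have any number of vertices.

\begin{proposition} \label{p3.3}
Let $u$ be the solution of~\eqref{3.1}, and let $w$ be a path parametrised by an interval $J=[t_0,T]$ with $t_0>0$. Assume that
$$
\int_J\bigl(1+|w|_{k+1}\bigr)\,dt\le2^{-k-2},\qquad
\gamma:=|u(t_0)-w(t_0)|_k+\int_J|f-\aA(w)|_k\,dt<\tfrac12.
$$
Then $|u(T)-w(T)|_k\le2\gamma$.
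\end{proposition}

\begin{proof}
The difference $z=u-w$ satisfies
$\p_tz-\mu\p_x^2z+u\p_xz=f-\aA(w)-z\p_xw$.
Differentiating $j\le k$ times, we get
$$
(\p_t-\mu\p_x^2+u\p_x)\,\p_x^jz=\p_x^j\bigl(f-\aA(w)-z\p_xw\bigr)
-\sum_{i=1}^j\binom ji\p_x^i(w+z)\,\p_x^{j+1-i}z.
$$
The right-hand side is bounded by $|f-\aA(w)|_k+2^{k+1}(|w|_{k+1}+|z|_k)|z|_k$. By Lemma~\ref{l3.1}, the continuous function $m(t)=\max_{t_0\le\sigma\le t}|z(\sigma)|_k$ satisfies
$$
m(t)\le\gamma+2^{k+1}m(t)\int_J\bigl(|w|_{k+1}+m(t)\bigr)\,d\sigma.
$$
As long as $m(t)\le1$, this gives $m(t)\le\gamma+\frac12m(t)$, that is, $m(t)\le2\gamma<1$. Since $m(t_0)\le\gamma$, the value~$1$ is never reached, and $m(T)\le2\gamma$.
\end{proof}

\section{Proof of Theorem~\ref{t2.2}}
\label{s4}

\subsection{Saturation: proof of Proposition~\ref{p2.3}}
\label{s4.1}
All our paths are assembled from segments of a single type.

\begin{lemma} \label{l4.1}
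For any $a,\zeta\in C_b^\infty$ and $\xi\in E$, we have
$$
d\bigl(a+n\zeta,\;a+n\zeta+\xi-\BB(\zeta)\bigr)\to0\quad\text{as $n\to\infty$}.
$$
\end{lemma}

\begin{proof}
For $0\le t\le n^{-2}$, set
$$
w=n\zeta+q,\qquad q=a+n^2t\bigl(\xi-\BB(\zeta)\bigr),\qquad \eta=n^2\xi.
$$
Since $\BB(w)=n^2\BB(\zeta)+n\p_x(\zeta q)+\BB(q)$, the terms of order~$n^2$ cancel:
\begin{equation} \label{4.1}
\aA(w)-\eta=n\bigl(\p_x(\zeta q)-\mu\p_x^2\zeta\bigr)+\BB(q)-\mu\p_x^2q.
\end{equation}
The function~$q$ runs over a segment of~$C_b^\infty$ that does not depend on~$n$. Hence the integrand in~\eqref{2.3} is~$O(n)$, and the cost is~$O(n^{-1})$.
\end{proof}

We must show that $\PP$ is contained in the set
$$
G=\{g\in C_b^\infty:\ d(a,a+g)=0\text{ for all }a\in C_b^\infty\}.
$$
This set has three properties:
\begin{itemize}
\item[(i)] $G+G\subset G$;
\item[(ii)] $E\subset G$;
\item[(iii)] if $\pm\zeta\in G$, then $-\BB(\zeta)\in G$.
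\end{itemize}
Property~(i) follows from~\eqref{2.4}, and (ii) is Lemma~\ref{l4.1} with $\zeta=0$. To prove~(iii), consider the chain
$$
a\ \longrightarrow\ a+n\zeta\ \longrightarrow\ a+n\zeta-\BB(\zeta)\ \longrightarrow\ a-\BB(\zeta).
$$
The function~$d$ vanishes on the first and third links, because $\pm n\zeta\in G$ by~(i). On the second it tends to zero as $n\to\infty$, by Lemma~\ref{l4.1} with $\xi=0$. Thus $d(a,a-\BB(\zeta))=0$ by~\eqref{2.4}.

Now let $\Gamma'$ consist of zero and of all $\lambda\ne0$ such that $E_{\{\lambda\}}\subset G$. This set is symmetric and contains $\lambda_1$ and~$\lambda_2$. We claim that it is a group. Take distinct non-zero $\alpha,\beta\in\Gamma'$ and any $c\in\C$, and define real functions $\zeta_1,\zeta_2$ by $\zeta_1+i\zeta_2=ce^{i\alpha x}-e^{i\beta x}$. Then $\pm\zeta_1,\pm\zeta_2\in G$ by~(i). By~(iii) and~(i), $G$ also contains
\begin{equation} \label{4.2}
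-\BB(\zeta_1)-\BB(\zeta_2)=-\tfrac12\p_x\bigl|ce^{i\alpha x}-e^{i\beta x}\bigr|^2
=\p_x\re\bigl(ce^{i(\alpha-\beta)x}\bigr).
\end{equation}
As $c$ varies, these functions fill~$E_{\{\alpha-\beta\}}$. Hence $\alpha-\beta\in\Gamma'$, which proves the claim. It follows that $\Gamma\subset\Gamma'$, and $\PP\subset G$ by~(i). \qed

\subsection{Realisation: proof of Proposition~\ref{p2.4}}
\label{s4.2}
Let $0<\delta<\min(T,2^{-k-2})$. Choose a path~$w$ from $v(T)$ to~$b$ and a function~$\eta$ whose cost is less than~$\delta$; in particular, $\tau<\delta$. The cost is continuous in $\eta\in L^1([0,\tau],E)$, so we may assume that $\eta\in C_0^\infty((0,\tau),E)$. Shift $w$ and~$\eta$ to the interval $[T-\tau,T]$ and extend $\eta$ by zero to~$J_T$. By uniqueness, the corresponding solution~$u$ of~\eqref{1.1}, \eqref{1.2} equals~$v$ up to time $T-\tau$.

We apply Proposition~\ref{p3.3} with $f=h+\eta$ and $t_0=T-\tau$. Its first hypothesis holds by the choice of~$\delta$, and
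$$
\gamma\le\sup_{T-\delta\le t\le T}|v(t)-v(T)|_k+\int_{T-\delta}^T|h|_k\,dt+\delta.
$$
By Proposition~\ref{p3.2}, the right-hand side tends to zero with~$\delta$. For small~$\delta$ we obtain $|u(T)-b|_k\le2\gamma$, and the result follows. \qed

\subsection{Approximation of the target: proof of Lemma~\ref{l2.5}}
\label{s4.3}
We may assume that $r\ge1$. Fix $\chi\in C_0^\infty((-2,2))$ equal to~$1$ on~$I_1$. Since $\lambda_1/\lambda_2$ is irrational, $\Gamma$ contains a number $\omega>0$ so small that $\ell:=\pi/\omega>4r+1$. Set
$$
g_r(x)=\chi(x/r)g(x),\qquad \tilde g(x)=\sum_{j\in\Z}(-1)^jg_r(x-j\ell).
$$
Then $\tilde g=g$ on~$I_r$. An interval of unit length meets the support of at most one term of the sum, whence $\|\tilde g\|_X\le\|g_r\|_X\le C_s\|g\|_X$ for both spaces~$X$.

The function~$\tilde g$ has period $2\pi/\omega$ and zero mean, so its Fej\'er means~$p_n$ belong to~$\PP$. They converge to~$\tilde g$ in~$H^s(I_r)$, and uniformly if $g$ is continuous. Finally, $p_n$ is an average of translates of~$\tilde g$ with respect to a probability measure, and the norm of~$X$ is translation invariant. Hence $\|p_n\|_X\le\|\tilde g\|_X$. \qed

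\subsection{Completion of the proof}
\label{s4.4}
Take $k=s$, and let $X$ stand for $H_\ul^s$ or~$L^\infty$. By Proposition~\ref{p3.2}, we have $v(T)\in C_b^\infty$ and $\|v(T)\|_X\le C_1$, where $C_1$ depends only on $s$, $R$, $T$, $\mu$, and~$h$. Lemma~\ref{l2.5} with $g=\hat u-v(T)$ provides $p\in\PP$ such that $b=v(T)+p$ satisfies
$$
\|b-\hat u\|_{H^s(I_r)}<\e/2,\qquad \|b\|_X\le C_1+C_s\bigl(C_1+\|\hat u\|_X\bigr),
$$
and also $\|b-\hat u\|_{L^\infty(I_r)}<\e/2$ if $\hat u$ is continuous. By Proposition~\ref{p2.3}, $d(v(T),b)=0$. Proposition~\ref{p2.4} now gives a control for which $|u(T)-b|_s$ is so small that the norms of $u(T)-b$ in $H^s(I_r)$, $H_\ul^s$, and~$L^\infty$ are all less than $\min(1,\e/2)$. Inequalities~\eqref{2.1} and~\eqref{2.2}, as well as the last assertion of the theorem, follow from the triangle inequality. \qed

\begin{remark} \label{r4.2}
Theorem~\ref{t2.2} also holds when $E$ is the two-dimensional space spanned by~$1$ and $\varphi=\cos(\lambda_1x)+\cos(\lambda_2x)$. The particular choice of~$E$ was used only to ensure that $E_{\{\lambda_1,\lambda_2\}}\subset G$, so it suffices to check this inclusion. Running along the segment $[a,b]$ in time $\tau\to0$ with $\eta=0$, we get $d(a,b)\le|b-a|_k$. Hence $G$ is closed in~$C_b^\infty$ for the norm~$|\cdot|_k$. If $\R\psi\subset G$ and $c\in\R$, then by (i)--(iii) the set~$G$ contains
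$$
-\BB(n-cn^{-1}\psi)=c\psi'-c^2n^{-2}\BB(\psi)
$$
for all $n\ge1$, and therefore $\R\psi'\subset G$. Thus $G$ contains the span of $\varphi,\varphi',\varphi'',\varphi'''$, which is~$E_{\{\lambda_1,\lambda_2\}}$.
\end{remark}

\end{document}
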